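\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\scrR}{\mathscr{R}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\SI}{\operatorname{SI}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Khr}{\operatorname{Khr}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Tr}{\operatorname{Tr}}

\title[Lagrangian Cobordism, Link Surgeries, and Khovanov Homology]{Lagrangian Cobordism, Link Surgeries, and the Spectral Sequence from Khovanov Homology to Symplectic Instanton Homology}
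\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Horton used traceless $\SU(2)$-character varieties to define a Lagrangian Floer invariant $\SI(Y)$ of closed, oriented $3$-manifolds. He constructed a link surgeries spectral sequence for it, and deduced a spectral sequence from the reduced Khovanov homology of the mirror of a link to $\SI$ of the branched double cover.

We give a short proof of both results, nontrivial bundles included. The proof takes place in a single symplectic manifold and uses no quilts, K\"unneth principles or Lefschetz fibrations. Its geometric content is one index formula and one explicit Lagrangian cobordism. The rest is linear algebra over an exterior algebra.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Atiyah \cite{At} proposed that the instanton homology of a $3$-manifold should be the Lagrangian Floer homology of the two handlebodies of a Heegaard splitting, taken in the $\SU(2)$-character variety of the splitting surface. That variety is singular. Horton \cite{H1} removes the singularities by puncturing the surface three times and requiring traceless holonomy around the punctures. The resulting Floer group is the {\bf symplectic instanton homology} $\SI(Y)$. It has a version $\SI(Y,\omega)$ for each $\omega\in H_1(Y;\F_2)$. Coefficients are in $\F_2$ unless we say otherwise.

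This article gives new proofs of the two spectral sequences of \cite{H2}. The first is \cite[Theorems 1.4 and 6.3]{H2}.

\begin{thm}\label{thm:surgeries}
Let $\bbL$ be an $n$-component framed link in a closed, connected, oriented $3$-manifold $Y$, with longitudes $\lambda_i$ and meridians $\mu_i$. Let $\omega$ be a mod $2$ one-cycle in $Y\setminus\bbL$. For $v\in\{0,1\}^n$, let $Y_v$ be the result of surgery with slopes $\lambda_i+v_i\mu_i$. There is a spectral sequence
\[
E^1=\bigoplus_{v\in\{0,1\}^n}\SI(Y_v,\omega)\ \Longrightarrow\ \SI(Y,\omega+[\bbL])
\]
whose $d^1$ is the sum of the $2$-handle triangle maps along the edges of the cube. The differential $d^r$ raises $|v|=\sum v_i$ by $r$, and so vanishes for $r>n$.
\end{thm}

The second, our main goal, is \cite[Theorem 7.3]{H2}, announced there as Theorem 1.5.

\begin{thm}\label{thm:main}
Let $J\subset S^3$ be a link, with mirror $m(J)$ and branched double cover $\Sigma(J)$. There is a spectral sequence with $E^2\cong\Khr(m(J);\F_2)$ that converges to $\SI(\Sigma(J))$. In particular, $\dim\SI(\Sigma(J))\le\dim\Khr(m(J);\F_2)$.
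\end{thm}

The proof in \cite{H2} starts from the surgery triangle of \cite{H1}. It converts the maps and the nullhomotopy of that triangle from counts of quilts and sections of Lefschetz fibrations into counts of polygons. It also proves K\"unneth principles by strip shrinking, and studies degenerations of polygons to show that the cube of surgeries is a complex. We replace these steps by three observations.
\begin{itemize}
\item The Lagrangians at the vertices of the cube all contain the trivial representation. The index of the constant polygon there bounds the degree of each product we need. This kills the higher products and leaves one nonzero possibility for each edge map of the Khovanov cube.
\item An explicit cobordism shows that each surgery triad fits into an exact triangle, with a map that we never compute.
\item The relevant morphism spaces are cyclic modules over local rings. A cone can therefore be recognized by pairing it with a single Lagrangian. This identifies the cone of one edge, and then the whole cube.
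\end{itemize}

From \cite{H1} we take the definition of $\SI$, including its topological invariance and the basic properties of the character variety. We do not assume the surgery triangle, which is the case $n=1$ of Theorem \ref{thm:surgeries}. Beyond the foundations of the monotone Fukaya category, we quote two general theorems of symplectic topology, stated in Section \ref{sec:fukaya}. No result of \cite{H2} is used. Its functoriality theorems for arbitrary $4$-dimensional cobordisms are not needed and are not reproved.

The cube of surgeries and its comparison with Khovanov homology through exterior algebras are due to Ozsv\'ath and Szab\'o \cite{OS}, and arguments with top-degree generators are familiar from their theory. Bloom \cite{Bl} and Scaduto \cite{Sc} gave gauge-theoretic versions. Rezazadegan \cite{Re} obtained such cubes for fibered Dehn twists using quilts, and cubes of resolutions appear as twisted complexes in \cite{HHHK}. The idea of replacing Lefschetz fibrations by Lagrangian cobordisms in proofs of exact triangles is that of Mak and Wu \cite{MW}. Our cobordism is the trace of a Lagrangian surgery \cite{BC1}, written as a double graph (compare \cite{Ha}) and placed in the pillowcase picture of Floer's triangle \cite{BD}. The Atiyah--Floer isomorphisms of \cite{DFL,Wu} concern a different moduli space. For traceless character varieties such an isomorphism is stated as a conjecture in \cite{DS}.

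\section{Review of Symplectic Instanton Homology and the Fukaya Category}

\subsection{The Character Variety and Its Lagrangians}

Let $G=\SU(2)$ be the unit quaternions and $\g=\R^3$ the imaginary quaternions. Let $\Sigma_g$ be a closed oriented surface, with standard generators $a_i,b_i$ of $\pi_1\Sigma_g$. The {\bf traceless character variety}
\[
\scrR=\Big\{(A_1,B_1,\dots,A_g,B_g,C_1,C_2,C_3)\ \Big|\ \prod_i[A_i,B_i]=C_1C_2C_3,\ \Tr C_j=0\Big\}\Big/G
\]
is a closed, simply connected, monotone symplectic manifold of dimension $6g$ \cite[Section 2]{H1}. Its symplectic form $\Omega$ is given by the Atiyah--Bott integral. The triple $(\mathbf i,\mathbf j,-\mathbf k)$ has product $1$ and stabilizer $\pm1$. Hence the map
\[
\Hom(\pi_1\Sigma_g,G)\longrightarrow\scrR,\qquad \rho\longmapsto[\rho,\mathbf i,\mathbf j,-\mathbf k],
\]
is injective on points and on Zariski tangent spaces. We treat it as an inclusion.

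A representation with $[A_i,B_i]=1$ for all $i$ is pulled back from a wedge of $g$ tori. On a family of such representations, the Atiyah--Bott integral is a sum of $g$ terms, one for each handle. Suppose that $(A_i,B_i)=(e^{\mathbf s},e^{\mathbf t})$ with $\mathbf s,\mathbf t\in\g$ parallel. Using the flat connection $\mathbf s\,d\theta_1+\mathbf t\,d\theta_2$ on the $i$th torus, we find that the $i$th term is
\begin{equation}\label{eq:form}
c\,\langle d\mathbf s\wedge d\mathbf t\rangle
\end{equation}
for a universal constant $c\ne0$.

A handlebody $H$ bounded by $\Sigma_g$ gives a Lagrangian $L_H=\Hom(\pi_1H,G)\cong G^g$. The {\bf central} representations $\chi\in\Hom(\pi_1\Sigma_g,\pm1)=H^1(\Sigma_g)$ act on $\scrR$ by multiplication, preserving $\Omega$. We call the Lagrangians $\chi L_H$ {\bf standard}. At a central point,
\begin{equation}\label{eq:tangent}
T_\chi\scrR=H^1(\Sigma_g;\R)\otimes\g,\qquad T_\chi(\chi L_H)=H^1(H;\R)\otimes\g,
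\end{equation}
and $\Omega$ is a multiple of the intersection form tensored with the inner product.

For a mod $2$ cycle $\omega$ on $\Sigma_g$, put $\chi_\omega(\gamma)=(-1)^{\gamma\cdot\omega}$. If $Y=H_\alpha\cup H_\beta$ is any Heegaard splitting and $L_\alpha,L_\beta$ are the Lagrangians of its handlebodies, then by definition
\[
\SI(Y,\omega)=\HF(\chi_\omega L_\alpha,L_\beta).
\]

\subsection{The Fukaya Category}\label{sec:fukaya}

Standard Lagrangians are simply connected, hence monotone. Any two are related by a symplectomorphism, so they have the same mod $2$ count of Maslov index $2$ disks. They are therefore objects of a single monotone Fukaya category \cite{BC2,Se,Sh}. We write its operations as
\[
\mu_k:\CF(K_0,K_1)\otimes\dots\otimes\CF(K_{k-1},K_k)\longrightarrow\CF(K_0,K_k),
\]
and abbreviate $\mu_2(a,b)$ to $ab$. Cones and isomorphisms are taken in the ungraded derived category of twisted complexes.

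The first theorem we quote is local. Its additive part is due to Po\'zniak \cite{Po}. For the product, see \cite[Theorems 1.1 and 1.3]{Ab}.

\begin{thm}\label{thm:local}
Let $K$ and $L$ be Lagrangians, possibly equal, that meet cleanly along $N$. Suppose that $K$, $L$ and $N$ are products of $3$-spheres. The Floer groups of $(K,K)$ and $(K,L)$, computed in a plumbing neighborhood of $K\cup L$, are canonically $H^*(K)$ and $H^*(N)$. The product is $(a,b)\mapsto a|_N\smile b$.
\end{thm}

The second is the three-ended case of a theorem of Biran and Cornea \cite[Theorem A]{BC2}.

\begin{thm}\label{thm:BC}
Let $L,L',L''\subset\scrR$ be closed, simply connected Lagrangians with nonzero self-Floer homology. Give $\R^2$ a constant area form. Let $V\subset\R^2\times\scrR$ be a properly embedded, simply connected Lagrangian which, outside a compact set, is the union of
\[
\{x\ll0,\ y=0\}\times L,\qquad\{x\gg0,\ y=-1\}\times L',\qquad\{x\gg0,\ y=1\}\times L''.
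\]
Then $L$ is isomorphic to the cone of a morphism between $L'$ and $L''$. The morphism runs $L'\to L''$ for one sign of the area form, and $L''\to L'$ for the other.
\end{thm}

The hypotheses of \cite{BC2} on monotonicity and fundamental groups follow here from simple connectivity. A connected monotone cobordism automatically has the same disk count as its ends \cite{BC1}.

We will apply Theorem \ref{thm:BC} with the area form $\frac c2\,dy\wedge dx$. Changing the sign of $\Omega$ changes the sign of $c$ and dualizes all Floer complexes, which does not affect the isomorphism type of $\SI$. We fix this sign so that the morphism runs $L'\to L''$. The surgery triangle then runs in the same direction as in \cite{H1,H2}.

\section{Free Pairs and the Degree Formula}

\subsection{Free Pairs}

Two standard Lagrangians $K=\chi L_H$ and $L=\chi'L_{H'}$ determine a $3$-manifold $Y=H\cup H'$. We call $(K,L)$ a {\bf free pair of rank $k$} if $K\cap L\ne\varnothing$ and $\pi_1Y$ is free of rank $k$. For example, $(K,K)$ is a free pair of rank $g$.

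\begin{lem}\label{lem:clean}
A free pair of rank $k$ meets cleanly along a submanifold $N\cong G^k$ that contains a central point. The restriction map $H^*(K)\to H^*(N)$ is the quotient map $\Lambda^*H_1(H)\to\Lambda^*H_1(Y)$, with $H_1$ placed in degree $3$.
\end{lem}

\begin{proof}
Let $\rho\in K\cap L$. Modulo $\pm1$, it factors through the free group $\pi_1Y$. Lifting back to $G$ gives $\rho=\chi_0\rho_0$, with $\chi_0$ central and $\rho_0\in L_H\cap L_{H'}$. Two translates of $L_H$ are equal or disjoint, so $K=\chi_0L_H$. Likewise $L=\chi_0L_{H'}$. After translating, we may assume $\chi_0=1$.

Now $N=\Hom(\pi_1Y,G)\cong G^k$. At any point of $N$, the tangent spaces of $K$ and $L$ are the spaces of $\g$-valued cocycles on $\pi_1H$ and $\pi_1H'$. Their intersection is the space of cocycles on $\pi_1Y$, which has dimension $3k$. So the intersection is clean.

Send a loop $\gamma$ to the pullback of the generator of $H^3(G)$ under $\rho\mapsto\rho(\gamma)$. This is additive in $\gamma$, commutes with restriction, and is unchanged by central translation. It identifies $H_1(H)$ with $H^3(K)$ and $H_1(Y)$ with $H^3(N)$, which gives the last claim.
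\end{proof}

Only finitely many standard Lagrangians, and polygons with a bounded number of sides, will matter. For each free pair among them, take as Floer datum $\epsilon$ times a Hamiltonian extending a perfect Morse function on $N$, as in \cite{Po}. For small $\epsilon$, the generators of $\CF(K,L)$ are the critical points. The {\bf degree} $|x|$ of a generator is its degree as a Morse cochain, and is a multiple of $3$. There is exactly one generator of degree $0$, which we call $\Theta_{K,L}$ or simply $\Theta$. In the homological grading of \cite{H2} it is the top generator.

We scale the Hamiltonian terms of the perturbation data for polygons by $\epsilon$ as well, before making them generic. Since the spaces of stable domains are compact, the energy of a polygon then differs from its symplectic area by a uniform $O(\epsilon)$.

\subsection{The Degree Formula}

\begin{lem}\label{lem:degree}
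Let $K_0,\dots,K_k$ be standard Lagrangians through a central point $\chi$, such that $(K_0,K_k)$ and all $(K_{i-1},K_i)$ are free pairs. Suppose that $T_\chi\scrR$ is a symplectic direct sum of planes, and that each $T_\chi K_i$ is a sum of lines, one from each plane. Suppose also that in each plane the cyclic sequence of these $k+1$ lines changes value at most twice. Put
\[
e=\dim(K_0\cap K_k)-\dim\bigcap_iT_\chi K_i.
\]
Then, for small $\epsilon$, every generator $y$ occurring in $\mu_k(x_1,\dots,x_k)$ satisfies
\[
|y|=\sum_i|x_i|+e+2-k-2j\qquad\text{for some integer }j\ge0.
\]
\end{lem}

\begin{proof}
Consider first the unperturbed constant polygon at $\chi$, with its corners free to move in the clean intersections. Its Cauchy--Riemann operator is a sum over the planes. A plane whose line never changes gives the operator on a disk with constant boundary condition, which has index $1$. A plane whose line changes twice gives the operator of a constant strip at a transverse intersection, which has index $0$. The total index is therefore $\dim\bigcap_iT_\chi K_i$.

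Extend the corners along paths in the connected intersections until they reach $x_1,\dots,x_k$ and $y$. The resulting polygon $u_0$ has zero area. The usual passage from Morse--Bott to Morse asymptotics lowers the index by $|x_i|$ at each input, and by $\dim(K_0\cap K_k)-|y|$ at the output. Thus
\[
\operatorname{ind}u_0=|y|-\sum_i|x_i|-e.
\]

Let $u$ be a polygon with these corners that is counted by $\mu_k$. The Lagrangians are simply connected, so $u$ differs from $u_0$ by a sphere. Let $j$ be its Chern number. Since $u$ is rigid,
\[
2-k=\operatorname{ind}u=\operatorname{ind}u_0+2j.
\]
The energy of $u$ is $\tau j+O(\epsilon)$, where $\tau>0$ is the monotonicity constant. Energy is nonnegative, so $j\ge0$.
\end{proof}

Any two Lagrangian subspaces split simultaneously into lines. So for a free pair $(K,L)$, the lemma applies to the sequences $(K,L)$ and $(K,K,L)$, with $e=0$. The curves with $j=0$ have energy $O(\epsilon)$, and by Gromov compactness they stay in a plumbing neighborhood of $K\cup L$. Conversely, curves in that neighborhood have $j=0$, because $\Omega$ is exact there. The $j=0$ part of $\mu_1$ vanishes, since all degrees are multiples of $3$.

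Theorem \ref{thm:local} therefore identifies $\CF(K,K)$ with $H^*(K)$ and $\CF(K,L)$ with $H^*(N)$. Under these identifications $\mu_1$ strictly lowers degree, and
\begin{equation}\label{eq:leading}
ab=a|_N\smile b+\big(\text{terms of degree }|a|+|b|-2j,\ j\ge1\big).
\end{equation}

\subsection{The Module Structure}

\begin{prop}\label{prop:module}
Let $(K,L)$ be a free pair, with $H$ and $Y$ as above. Then $\mu_1=0$ on $\CF(K,L)$. The algebra $\HF(K,K)$ is $\Lambda^*H_1(H)$, and $\HF(K,L)$ is free of rank one over its quotient $\Lambda^*H_1(Y)$, with generator $\Theta$. The part of degree $3$ is $H_1(Y)\Theta$.
\end{prop}

\begin{proof}
Complete $H$ to a Heegaard splitting of $S^3$ to obtain a free pair $(K,K')$ of rank $0$. Then $\HF(K,K')=\F_2$, so the unital algebra $\HF(K,K)$ is nonzero. The generator $1\in\CF(K,K)$ of degree $0$ is a cycle. By \eqref{eq:leading} it is idempotent and multiplication by it is bijective, so it represents the unit. In particular it is not a boundary. Hence every $y\in\CF(K,K)$ of degree $3$ is a cycle.

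The generator $\Theta\in\CF(K,L)$ is a cycle too. So are the products $y_1(y_2(\cdots(y_r\Theta)))$ with all $|y_i|=3$. By \eqref{eq:leading} and Lemma \ref{lem:clean}, their leading terms span $H^*(N)$. These cycles therefore span $\CF(K,L)$. Thus $\mu_1=0$ and $\Theta$ generates the module.

Let $y\in\CF(K,K)$ have degree $3$. By \eqref{eq:leading}, the terms of $y^2$ have even degree less than $6$, so $y^2$ is a scalar. By parity, $y$ acts as zero on $\HF(K,K')=\F_2$. Hence $y^2=0$. We obtain an algebra map $\Lambda^*H_1(H)\to\HF(K,K)$. It is onto by the previous paragraph with $L=K$, and so it is bijective by a dimension count.

Finally, \eqref{eq:leading} gives $y\Theta=y|_N$, since no generator has odd degree less than $3$. So the action on $\HF(K,L)$ factors through $\Lambda^*H_1(Y)$. This algebra has the same dimension as $\HF(K,L)$, which proves freeness.
\end{proof}

In particular, each element of $\HF(K,K)$ is either nilpotent or invertible.

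\section{The Surgery Exact Triangle}

Define four $3$-spheres of commuting pairs $(A,B)\in G^2$:
\[
S_0=\{A=1\},\qquad S_1=\{B=1\},\qquad S_\infty=\{AB=-1\},\qquad S_*=\{AB=1\}.
\]
Fix $n\le g$. A word $u\in\{0,1,\infty,*\}^n$ gives a standard Lagrangian
\[
L_u=S_{u_1}\times\dots\times S_{u_n}\times S_0^{\,g-n}\subset\scrR.
\]
The slopes $a$, $b$ and $a+b$ on a torus meet pairwise once. So the $3$-manifold of any pair $(L_u,L_{u'})$ is a connected sum of copies of $S^3$ and $S^1\times S^2$. The only two of the four spheres that are disjoint are $S_\infty$ and $S_*$. Consequently:
\begin{equation}\label{eq:meet}
\begin{gathered}
\text{if }\{u_i,u_i'\}=\{\infty,*\}\text{ for some }i,\text{ then }\HF(L_u,L_{u'})=0;\\
\text{otherwise }(L_u,L_{u'})\text{ is a free pair, and }\HF(L_u,L_{u'})\ne0.
\end{gathered}
\end{equation}
Throughout this section we fix all letters of $u$ but one. We write $L^0,L^1,L^\infty,L^*$ for the four resulting Lagrangians, and $\Theta_{01}$ for $\Theta_{L^0,L^1}$.

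\subsection{A Lagrangian Cobordism}

\begin{lem}\label{lem:cobordism}
There is a class $f_0\in\HF(L^0,L^1)$ with $\Cone(f_0)\cong L^\infty$.
\end{lem}

\begin{proof}
We work in the handle whose letter varies. Everything is to be multiplied by the fixed spheres in the other handles, which are simply connected and contribute nothing to $\Omega$.

\emph{Construction.} Choose a smooth nondecreasing function $\varphi$ with $\varphi(x)=-1$ for $x\le-2$ and $\varphi(x)=x$ for $x\ge-\frac12$. Put
\[
h(q,x)=\tfrac12|q|^2+\varphi(x),\qquad(q,x)\in\g\times\R.
\]
Then $dh\ne0$ wherever $h\ge0$. Choose a nondecreasing function $\psi:[0,\infty)\to[0,1]$, smooth away from $0$, with $\psi(h)=\sqrt h$ near $0$ and $\psi(h)=1$ for $h\ge1$. The graphs of $\pm\psi$ together form a smooth plane curve $\Gamma$. Hence
\[
U=\{(q,x,\sigma):|q|<\pi,\ (h(q,x),\sigma)\in\Gamma\}
\]
is a smooth $4$-manifold. Define $\Phi:U\to\R^2\times G^2$ by
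\[
\Phi(q,x,\sigma)=\Big(\big(x,\sigma\varphi'(x)\big),\ e^{(1+\sigma)q/2},\ e^{(1-\sigma)q/2}\Big).
\]
Both exponents have length less than $\pi$. So the image point determines $q$, $x$ and $\sigma\,dh=(\sigma q,\sigma\varphi')$ smoothly, and $\Phi$ is an embedding. By \eqref{eq:form}, the pullback of $\frac c2\,dy\wedge dx+\Omega$ is
\[
\tfrac c2\,d\big(\sigma\varphi'\,dx+\sigma\langle q,dq\rangle\big)=\tfrac c2\,d\sigma\wedge dh.
\]
This vanishes because $(h,\sigma)$ lies on a curve.

Where $|q|\ge2$ we have $h\ge1$ and $\sigma=\pm1$. There the image consists of the two sheets
\[
\big((x,\varphi'(x)),e^q,1\big)\qquad\text{and}\qquad\big((x,-\varphi'(x)),1,e^q\big).
\]
Both extend smoothly over $e^q=-1$. So the closure $V$ of $\Phi(U)$ is a properly embedded Lagrangian.

Regard $q$ as an exponential coordinate on $S^3$. Then $V$ is the double of $\{h\ge0\}\subset S^3\times\R$ along its connected boundary $\{h=0\}$. Increasing $x$ gives a deformation retraction of $\{h\ge0\}$ onto $S^3\times[0,\infty)$. By van Kampen's theorem, $V$ is simply connected.

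\emph{The ends.} Over $x\ge1$, the cobordism $V$ is $(\{y=-1\}\times S_0)\sqcup(\{y=1\}\times S_1)$. Over $x\le-2$ it is $\{y=0\}\times S_\kappa$, where
\begin{gather*}
S_\kappa=\{(e^{sP},e^{tP}):(s,t)\in\kappa,\ P\in\g,\ |P|=1\},\\
\kappa=\big\{\tfrac r2(1+\sigma,1-\sigma):\sqrt2\le r\le\pi,\ (\tfrac12r^2-1,\sigma)\in\Gamma\big\}.
\end{gather*}
The arc $\kappa$ is embedded in the triangle $\{s,t\ge0,\ s+t\le\pi\}$ and misses the origin. It joins $(\pi,0)$ to $(0,\pi)$ and is straight near its ends.

For any arc with these properties, $S_\kappa$ is an embedded $3$-sphere. Indeed, $(s,t,P)\mapsto(e^{sP},e^{tP})$ is an embedding away from the vertices of the triangle. Near $(\pi,0)$, the set $S_\kappa$ is a disk $q\mapsto(-e^{-aq},e^{bq})$ with $(a,b)\ne(0,0)$, and the other end is similar. The sphere is Lagrangian because $\langle d(sP)\wedge d(tP)\rangle=ds\wedge dt$.

Along our arc, $s+t=r$ is a smooth function of $s-t=\sigma r\in[-\pi,\pi]$. Interpolate linearly between this function and the constant $\pi$. This moves $\kappa$ through arcs of the same kind to the side $s+t=\pi$, whose sphere is $S_\infty$. A Lagrangian isotopy of a closed, simply connected Lagrangian is Hamiltonian. So the left end of $V$ is isomorphic to $L^\infty$. All three ends have nonzero self-Floer homology by Proposition \ref{prop:module}, and Theorem \ref{thm:BC} applies.
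\end{proof}

\subsection{Recognizing the Cone}

\begin{prop}\label{prop:cone}
\textup{(1)} $\Cone(\Theta_{01})\cong L^\infty$.

\textup{(2)} Let $f\in\HF(L^0,L^1)$. If some object $K$ has $\HF(K,L^0)\ne0$ and $\HF(K,\Cone(f))=0$, then $\Cone(f)\cong L^\infty$.
\end{prop}

\begin{proof}
Let $f$ and $K$ be as in (2). By Proposition \ref{prop:module}, $f=r\Theta_{01}$ for some $r\in\HF(L^0,L^0)$. The map $\xi\mapsto\xi r\Theta_{01}$ is injective on the nonzero space $\HF(K,L^0)$, so $r$ is not nilpotent. Hence $r$ is invertible, and $\Cone(f)\cong\Cone(\Theta_{01})$.

By \eqref{eq:meet}, this argument applies to the class $f_0$ of Lemma \ref{lem:cobordism}, with $K=L^*$. That proves (1), and (2) follows.
\end{proof}

\subsection{Triangle Maps Between Free Pairs}

Now let the fixed letters lie in $\{0,1\}$. Let $K=\chi L_H$ be standard, and let $Y^j$ be the $3$-manifold of the pair $(K,L^j)$.

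\begin{prop}\label{prop:edge}
Suppose that $(K,L^0)$ and $(K,L^1)$ are free pairs whose ranks are $k$ and $k+1$ in some order, and that $\pi_1Y^\infty$ is free of rank $k$. View $H_1(Y^0)$ and $H_1(Y^1)$ as quotients of $H_1(H)$. Then the smaller is the quotient of the larger by a nonzero class $z$, and
\[
\Theta_{K,L^0}\,\Theta_{01}=\begin{cases}\Theta_{K,L^1}&\text{if $(K,L^1)$ has rank $k$,}\\ z\,\Theta_{K,L^1}&\text{if $(K,L^1)$ has rank $k+1$.}\end{cases}
\]
\end{prop}

\begin{proof}
Let $L^+$ be the one of $L^0,L^1$ that gives rank $k+1$, and let $L^-$ be the other. With coefficients in either $\R$ or $\F_2$, let $\ell,\ell_+,\ell_-\subset H^1(\Sigma_g)$ be the first cohomology groups of the handlebodies of $K,L^+,L^-$. These are Lagrangian subspaces, with $\ell\cap\ell_\pm=H^1(Y^\pm)$ and $\dim(\ell_+\cap\ell_-)=g-1$.

By the assumption on ranks, there is a vector $p\in\ell\cap\ell_+$ outside $\ell_-$. Choose $p'\in\ell_-$ with $p\cdot p'=1$, and let $\Pi$ be the plane spanned by $p$ and $p'$. Each of the three subspaces contains a line of $\Pi$, and so splits along $\Pi\oplus\Pi^\perp$. In $\Pi$, the subspaces $\ell$ and $\ell_+$ agree. In $\Pi^\perp$, both $\ell_+$ and $\ell_-$ reduce to $\ell_+\cap\ell_-$. It follows that $\ell\cap\ell_-\subset\ell\cap\ell_+$. Over $\F_2$, the dual of this inclusion is the first claim.

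By Lemma \ref{lem:clean}, there is a central point $\chi_0\in K\cap L^+$. Taking $p$ over $\F_2$, we see that one of $\chi_0$ and $\chi_0p$ lies on all three Lagrangians. Over $\R$, only two subspaces occur in each of $\Pi$ and $\Pi^\perp$, so all three split simultaneously into lines, with at most two distinct lines in each plane. By \eqref{eq:tangent}, Lemma \ref{lem:degree} applies to $(K,L^0,L^1)$. It has $e=0$ in the first case and $e=3$ in the second. So the product $\Theta_{K,L^0}\Theta_{01}$ is a scalar multiple of $\Theta_{K,L^1}$ in the first case. In the second, it is $y\Theta_{K,L^1}$ for some $y\in H_1(Y^1)$.

Suppose the product were zero. Then the module map $\xi\mapsto\xi\Theta_{01}$ would vanish on $\HF(K,L^0)$, and Proposition \ref{prop:cone}(1) would give $\dim\HF(K,L^\infty)=2^k+2^{k+1}$. But $K$ and $L^\infty$ are either disjoint or a free pair of rank $k$, so this dimension is at most $2^k$. Hence the product is nonzero, which settles the first case.

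In the second case, any lift of $z$ to $H_1(H)$ annihilates $\Theta_{K,L^0}$. So $z\wedge y=0$ in $\Lambda^2H_1(Y^1)$. Since $y\neq0$, we get $y=z$.
\end{proof}

\section{The Spectral Sequence of a Framed Link}

\subsection{The Cube as a Twisted Complex}

For $v,w\in\{0,1\}^n$, write $v\to w$ if $w$ is obtained from $v$ by changing one $0$ to a $1$. Put $\Theta_{vw}=\Theta_{L_v,L_w}$ and $\delta=\sum_{v\to w}\Theta_{vw}$.

\begin{prop}\label{prop:MC}
We have $\sum_k\mu_k(\delta,\dots,\delta)=0$. Thus $X=\big(\bigoplus_{v\in\{0,1\}^n}L_v,\delta\big)$ is a twisted complex.
\end{prop}

\begin{proof}
By Proposition \ref{prop:module}, $\mu_1$ vanishes on each $\CF(L_v,L_w)$. So identities in homology hold on the chain level.

Let $v\to v'\to w$. Proposition \ref{prop:edge}, with $K=L_v$ and $k=g-2$, gives $\Theta_{vv'}\Theta_{v'w}=\Theta_{vw}$. The two paths from $v$ to $w$ therefore cancel, and $\mu_2(\delta,\delta)=0$.

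Now let $v^0\to\dots\to v^k$ with $k\ge3$. At the trivial representation, the tangent spaces of the $L_{v^i}$ are coordinate Lagrangians in \eqref{eq:tangent}. Each letter changes at most once along the path, so Lemma \ref{lem:degree} applies with $e=0$. Every term of $\mu_k(\Theta_{v^0v^1},\dots,\Theta_{v^{k-1}v^k})$ has degree at most $2-k<0$. So this product is zero.
\end{proof}

\subsection{Convergence}

\begin{prop}\label{prop:total}
$X\cong L_{\infty\cdots\infty}$.
\end{prop}

\begin{proof}
For $u\in\{0,1\}^{n-i}$, let $X_u$ be the twisted complex on the face of the cube formed by the words ending in $u$. We prove by induction on $i$ that $X_u\cong L_{\infty^iu}$, where an exponent denotes a repeated letter. The case $i=0$ is trivial.

Let $i\ge1$. By construction, $X_u$ is the cone of a morphism $X_{0u}\to X_{1u}$. By induction, it is isomorphic to the cone of some morphism
\[
f:L_{\infty^{i-1}0u}\longrightarrow L_{\infty^{i-1}1u}.
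\]
We test $f$ against $K=L_{0^{i-1}*u}$. By \eqref{eq:meet}, $\HF(K,L_{\infty^{i-1}0u})\ne0$.

Filter $X_u$ by the sum of the first $i-1$ letters. The associated graded object is the direct sum, over $v\in\{0,1\}^{i-1}$, of the cones of $\Theta:L_{v0u}\to L_{v1u}$. By Proposition \ref{prop:cone}(1), these cones are isomorphic to the Lagrangians $L_{v\infty u}$. All of them are disjoint from $K$, so $\HF(K,X_u)=0$. Proposition \ref{prop:cone}(2) now gives $X_u\cong L_{\infty^iu}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surgeries}]
Choose a Heegaard splitting $Y=H_\alpha\cup H_\beta$ in which $H_\beta$ is a boundary connected sum of $g$ solid tori, the first $n$ having the components of $\bbL$ as their cores. Orient $\Sigma_g$ and these curves so that $\mu_i\cdot\lambda_i=1$. For $i\le n$, choose the generators of the $i$th handle so that
\[
[a_i]=\lambda_i,\qquad[b_i]=-\lambda_i-\mu_i.
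\]
Then $a_i\cdot b_i=1$ and $[a_ib_i]=-\mu_i$. For $i>n$, let $a_i$ be the meridian. The complement of $\bbL$ is obtained from $H_\alpha$ by attaching $2$-handles, so we may take $\omega$ to lie on $\Sigma_g$.

Put $K=\chi_\omega L_\alpha$. For $v\in\{0,1\}^n$, we have $\HF(K,L_v)=\SI(Y_v,\omega)$. Moreover $L_{*\cdots*}=L_\beta$ and $L_{\infty\cdots\infty}=\chi_\lambda L_\beta$, where $\lambda=\sum_i\lambda_i$. By Proposition \ref{prop:total},
\[
\HF(K,X)\cong\HF(\chi_\omega L_\alpha,\chi_\lambda L_\beta)\cong\HF(\chi_{\omega+\lambda}L_\alpha,L_\beta)=\SI(Y,\omega+[\bbL]).
\]
The group on the left is the homology of the {\bf link surgeries complex}
\[
\bigoplus_{v\in\{0,1\}^n}\CF(K,L_v),\qquad\partial\xi=\sum_{k\ge1}\mu_k(\xi,\delta,\dots,\delta).
\]
The term $\mu_k$ raises $|v|$ by $k-1$. The finite filtration by $|v|$ gives the required spectral sequence. Its $d^1$ is the sum of the maps $\xi\mapsto\mu_2(\xi,\Theta_{vw})$, which are by definition the $2$-handle triangle maps.
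\end{proof}

\section{Khovanov Homology and Branched Double Covers}

\subsection{The Reduced Khovanov Complex}

Let $D$ be an $n$-crossing diagram of $m(J)$, with complete resolutions $D_v$. Let $Z_v$ be the $\F_2$-vector space of sums of an even number of circles of $D_v$. The {\bf reduced Khovanov complex} is $\bigoplus_v\Lambda^*Z_v$, with the following map along each edge $v\to w$.
\begin{itemize}
\item If two circles merge, the map is induced by the surjection $Z_v\to Z_w$ that identifies them.
\item If a circle splits into $O$ and $O'$, then $Z_v=Z_w/(O+O')$, and the map is $\eta\mapsto\eta\wedge(O+O')$.
\end{itemize}
Wedging with the circle through a basepoint identifies this with the usual reduced subcomplex of the Khovanov complex.

We use two topological facts from \cite[Sections 2 and 6]{OS}. First, small balls around the crossings lift to solid tori in $\Sigma(J)$. Their cores form a framed link $\bbL$ with $Y_v=\Sigma(D_v)$. The mirror enters here, in matching the $0$- and $1$-resolutions with the slopes $\lambda$ and $\lambda+\mu$.

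Second, the branched double cover of a $(k+1)$-component unlink is $\#^k(S^1\times S^2)$. There is an isomorphism
\begin{equation}\label{eq:H1}
H_1(\Sigma(D_v))\cong Z_v
\end{equation}
that sends the preimage of an arc joining circles $O$ and $O'$ to $O+O'$.

\subsection{The Second Page}

Theorem \ref{thm:surgeries} with $\omega=0$ converges to $\SI(\Sigma(J),[\bbL])$. We therefore need the following fact, which is due to Scaduto \cite[Section 2]{Sc}.

\begin{lem}\label{lem:null}
$[\bbL]=0$ in $H_1(\Sigma(J);\F_2)$.
\end{lem}

\begin{proof}
The link $\bbL$ is the preimage of the vertical arcs joining the two strands at each crossing. Orient $J$, and color the regions of its diagram black and white in checkerboard fashion. Let $E\subset J$ be the union of the edges of the diagram that have a black region on their left. Along a strand, the color on the left changes at every crossing. So $\partial E$ is exactly the set of endpoints of the vertical arcs.

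Thus $E$ and the vertical arcs form a mod $2$ cycle in $S^3$. It bounds a simplicial $2$-chain, in a triangulation containing $J$ and the arcs. Apply the mod $2$ transfer, which is a chain map sending each simplex to the sum of its two lifts. It kills $E$, which lies in the branch locus, and it sends the vertical arcs to $\bbL$. Hence $\bbL$ is a boundary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:surgeries} to $\bbL\subset\Sigma(J)$ with $\omega=0$. By Lemma \ref{lem:null}, the spectral sequence converges to $\SI(\Sigma(J))$. Each $(L_\alpha,L_v)$ is a free pair, so Proposition \ref{prop:module} and \eqref{eq:H1} give
\[
E^1=\bigoplus_v\Lambda^*Z_v\cdot\Theta_{L_\alpha,L_v}.
\]

Consider an edge $v\to w$. The diagrams $D_v$ and $D_w$ have $k+1$ and $k+2$ circles, in some order. Leaving the corresponding crossing unresolved gives a one-crossing diagram of the $(k+1)$-component unlink. So Proposition \ref{prop:edge} applies with $K=L_\alpha$.

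The quotient map between $H_1(Y_v)$ and $H_1(Y_w)$ in that proposition takes the class of a loop in $\Sigma(J)\setminus\bbL$ to the class of the same loop. The arcs in \eqref{eq:H1} can be chosen to miss the crossing balls. Hence this quotient map is the one that identifies the two circles $O,O'$ involved in the merge or split, and $z=O+O'$.

The edge map is $\Lambda^*H_1(H_\alpha)$-linear, by associativity of the Floer product. By Proposition \ref{prop:edge}, it is $\eta\Theta\mapsto\eta\Theta$ for a merge and $\eta\Theta\mapsto(\eta\wedge(O+O'))\Theta$ for a split. So $(E^1,d^1)$ is the reduced Khovanov complex of $D$, and $E^2\cong\Khr(m(J);\F_2)$.
\end{proof}

\section{Nontrivial Bundles and Dotted Diagrams}

The same argument proves the twisted statement \cite[Theorem 8.3]{H2}. Place an even number of dots on $D$, away from the crossings. Join them in pairs by arcs that miss the crossing balls, and let $\omega\subset\Sigma(J)\setminus\bbL$ be the preimage of these arcs.

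Call $v$ {\bf even} if every circle of $D_v$ carries an even number of dots. The {\bf dotted diagram homology} of Scaduto and Stoffregen \cite{SS} is the homology of $\bigoplus_{v\text{ even}}\Lambda^*Z_v$, with the Khovanov maps along the edges that join even vertices.

\begin{thm}
There is a spectral sequence whose $E^2$-page is the dotted diagram homology of $D$ and which converges to $\SI(\Sigma(J),\omega)$.
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:surgeries} with this $\omega$. Lemma \ref{lem:null} identifies the limit. By Lemma \ref{lem:clean}, $K=\chi_\omega L_\alpha$ meets $L_v$ exactly when the two share a central point. This says that $\chi_\omega$ is a sum of two classes in $H^1(\Sigma_g)$, one extending over each handlebody of $Y_v$. By Poincar\'e duality on $\Sigma_g$, it is equivalent to $[\omega]=0$ in $H_1(Y_v)$. By \eqref{eq:H1}, that holds exactly when $v$ is even.

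So only the even vertices contribute to $E^1$, and each of them gives a free pair. Propositions \ref{prop:module} and \ref{prop:edge} hold for every standard $K$. They identify the groups and the edge maps exactly as in the proof of Theorem \ref{thm:main}.
\end{proof}

\end{document}
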